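# Constrained curvature flows of convex capillary hypersurfaces: general speeds, arbitrary quermassintegral constraints, and the sharp range of contact angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinestrari and Weng proved that the volume- or area-preserving flow by a power of the mean curvature deforms a strictly convex capillary hypersurface with contact angle $\theta\le\pi/2$ into a spherical cap. We prove exponential convergence for a large class of speeds, not necessarily homogeneous, and for every monotone constraint on the capillary quermassintegrals. No pinching is assumed and no monotone isoperimetric ratio is used. The proof also gives new results for closed hypersurfaces. We then settle the remaining angles: for every $\theta>\pi/2$ there are strictly convex initial data that become singular in finite time.

## 1. Introduction

Let $n\ge1$ and $\theta\in(0,\pi)$. Write $c=\cos\theta$, $s=\sin\theta$, $E=(0,\dots,0,1)\in\mathbb R^{n+1}$ and $\Pi=E^\perp$.

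A *capillary hypersurface* is a compact embedded hypersurface $\Sigma$ with interior in $\{x_{n+1}>0\}$ and nonempty boundary in $\Pi$, whose outer normal satisfies $\langle\nu,E\rangle=c$ on $\partial\Sigma$. Together with $\Pi$ it bounds a compact set $\Omega$. Its *capillary area* is $W=|\Sigma|-c\,|\Omega\cap\Pi|$. We call $\Sigma$ *strictly convex* if $\Omega$ is convex and the principal curvatures $\kappa_i$ are positive. We study the flow

$$
\partial_tX=(\phi(t)-\Psi)(\nu-cE),\qquad \langle\nu,E\rangle=c\ \text{ on }\partial\Sigma_t, \tag{1.1}
$$

where $\Psi$ is a curvature function and $\phi(t)$ enforces a constraint.

### Previous results

Sinestrari and Weng [SW] take $\Psi=H^\alpha$ with $\alpha>0$, and preserve either $|\Omega_t|$ or $W$. For $\theta\le\pi/2$ they prove that strictly convex data converge smoothly to a spherical cap. They give no rate, propose other speeds and quermassintegrals for future work, and leave $\theta>\pi/2$ open. To my knowledge this is the best result on (1.1) with a nonlocal term.

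The restriction $\theta\le\pi/2$ also appears for locally constrained flows [HWYZ], and $\theta<\pi/2$ is assumed for the capillary Gauss curvature flow [MWW]. Curvature estimates at obtuse angles for related flows are raised as a problem in [MWWX] and, recently, in [MWZ, §5.5].

For closed convex hypersurfaces in $\mathbb R^{n+1}$, the theory begun by Huisken [H] is further developed.

- McCoy [M1, M2] allows any mixed volume as the constraint, for a large class of speeds homogeneous of degree one. For higher degree, [CS, M2, Gu] assume curvature pinching.
- Andrews and Wei [AW1], following [S, BS], remove the pinching for powers and certain other functions of the $k$-th mean curvature. Their constraint involves only the volume and the one mixed volume matched to the speed, so that an isoperimetric ratio is monotone. They also treat volume-preserving flows built from uniformly monotone curvature functions.

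In hyperbolic space, [AW2] treats powers of general speeds for horospherically convex data.

### Speeds and constraints

We regard $\Psi$ as a function of the principal radii $r_i=1/\kappa_i$ and put $\psi(\rho)=\Psi(\rho,\dots,\rho)$. A smooth, positive, symmetric function $\Psi$ on $(0,\infty)^n$ is an *admissible speed* if:

- **(S1)** $\partial\Psi/\partial r_i<0$ for all $i$;
- **(S2)** $\log\Psi$ is convex;
- **(S3)** $\Psi\to\infty$ when $\min r_i\to0$ with $\max r_i$ bounded;
- **(S4)** $\rho^\beta\psi(\rho)$ is nonincreasing on $[1,\infty)$ for some $\beta>0$.

This class is closed under sums, products and positive powers. It contains every symmetric, positive linear combination of nonconstant monomials $\kappa_1^{a_1}\cdots\kappa_n^{a_n}$ with $a_i\ge0$. Hence it contains all positive powers of the $k$-th mean curvatures and of $|A|$, as well as speeds such as $H+\kappa_1\cdots\kappa_n$. It also contains $f(r)^{-\alpha}$ for every $\alpha>0$ and every smooth, symmetric, concave, 1-homogeneous $f>0$ that has $\partial_if>0$ and vanishes on the boundary of the positive cone.

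Let $V_1,\dots,V_{n+1}$ be the capillary quermassintegrals, normalized so that $V_m=R^m$ on a cap of radius $R$ (see (2.4)). Up to constant factors, $V_{n+1}$ is the volume and $V_n$ is $W$. An *admissible constraint* is

$$
\mathcal G=G(V_1,\dots,V_{n+1}),\qquad G\in C^\infty((0,\infty)^{n+1}),\quad \partial_mG\ge0,\quad \sum_m\partial_mG>0 .
$$

We choose $\phi$ so that $\mathcal G$ is preserved (see (2.6)).

### Results

**Theorem A.** *Let $n\ge1$ and $\theta\in(0,\pi/2]$, and let $\Psi$ and $\mathcal G$ be admissible. For every smooth strictly convex capillary hypersurface $\Sigma_0$, the flow (1.1) has a unique strictly convex solution for all $t\ge0$, smooth for $t>0$. It converges exponentially in every $C^k$ to a spherical cap with contact angle $\theta$ and the same value of $\mathcal G$ as $\Sigma_0$.*

*The same holds for closed strictly convex hypersurfaces in $\mathbb R^{n+1}$ moving by $\partial_tX=(\phi-\Psi)\nu$, with a round sphere as the limit.*

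The theorem of [SW] is the case $\Psi=H^\alpha$, $\mathcal G\in\{V_n,V_{n+1}\}$, without the rate. In Theorem A the speed and the constraint are unrelated. In the closed case it therefore also covers flows outside the results above, for instance $H^2$ or the Gauss curvature with fixed $V_2$ in dimension $n\ge3$, for unpinched data. It does not contain every known closed result, since curvature quotients violate (S3).

**Theorem B.** *Let $\theta\in(\pi/2,\pi)$. There are smooth, strictly convex, rotationally symmetric capillary hypersurfaces $\Sigma^\varepsilon$ whose enclosed bodies converge, as $\varepsilon\to0$, to a convex body with nonempty interior, and for which the following holds for every $T>0$.*

*(a) Let $n\ge1$, and let $\Psi$ and $\mathcal G$ be admissible. For small $\varepsilon$, (1.1) has no solution on $[0,T]$ that starts from $\Sigma^\varepsilon$ and consists of strictly convex capillary hypersurfaces.*

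*(b) Let $n\ge2$ and $\Psi=H^\alpha$ with $\alpha>0$, and let the volume or the capillary area be preserved. For small $\varepsilon$, (1.1) has no classical solution on $[0,T]$ that starts from $\Sigma^\varepsilon$ and consists of capillary hypersurfaces, convex or not.*

In (b), $H^\alpha$ is read as $\operatorname{sign}(H)|H|^\alpha$ where $H\le0$. Together, the theorems show that for every admissible speed and constraint, **the conclusion of Theorem A holds if and only if $\theta\le\pi/2$.**

### Method

The usual approach first controls the shape by an isoperimetric ratio and then estimates the curvature. We reverse this order. The main new estimate (Proposition 4.1) bounds the principal radii from above by the size of the solution, for an arbitrary forcing term $\phi$. This bound itself prevents collapse.

For convergence we use Alexandrov reflection, following Chow–Gulliver [CG] and Andrews–Wei [AW1, AW2]. In the half-space this gives only axial symmetry of limit flows. A Liouville argument then shows that the limits are caps.

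## 2. Preliminaries

### The support function

Put
$$
S=\{x\in\mathbb S^n:x_{n+1}\ge c\},\qquad \ell=1-cx_{n+1},\qquad d\mathfrak m=\frac{\ell\,dx}{\int_S\ell\,dx}.
$$
Let $g$ and $\nabla$ be the round metric and its connection. The outer conormal of $\partial S$ is $\mu=(cx-E)/s$.

We treat the closed case simultaneously, with the conventions $S=\mathbb S^n$, $c=0$, $s=1$ and $\Pi=\mathbb R^{n+1}$. All statements about the boundary are then void.

We use the following facts from [MWWX, Lemmas 2.2 and 2.4, Proposition 2.6]. The Gauss map of a strictly convex capillary hypersurface is a diffeomorphism onto $S$. Its inverse is $X=\nabla u+ux$, where $u(x)=\max_\Omega\langle\cdot,x\rangle$. The function $v=u/\ell$ satisfies $\nabla_\mu v=0$ on $\partial S$. The principal radii are the eigenvalues of

$$
r=R[v]:=\nabla^2(\ell v)+\ell v\,g=\ell\nabla^2v+d\ell\otimes dv+dv\otimes d\ell+v\,g, \tag{2.1}
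$$

and $dX=r$. Conversely, for $\theta\le\pi/2$, every $v$ with $\nabla_\mu v=0$ and $R[v]>0$ arises in this way.

Positive constants correspond to spherical caps. Translation by $p\in\Pi$ adds to $v$ the function $\xi_p=\langle p,x\rangle/\ell$, and $R[\xi_p]=0$.

The tensor $\nabla r$ is totally symmetric. In an orthonormal eigenbasis of $r$, the Ricci identity gives

$$
\nabla_{11}r_{ii}=\nabla_{ii}r_{11}+r_{ii}-r_{11}. \tag{2.2}
$$

If $e$ is a unit vector tangent to $\partial S$, we have the known boundary identities

$$
r(e,\mu)=0,\qquad (\nabla_\mu r)(e,e)=\cot\theta\,\big(r(\mu,\mu)-r(e,e)\big). \tag{2.3}
$$

The first follows by differentiating $X_{n+1}=0$ along $\partial S$. The second follows by differentiating the first and using $\nabla_e\mu=\cot\theta\,e$.

We will use this elementary fact repeatedly.

**(MP)** *Let $f\in C^2(S)$ have a local maximum at $x_0$. If $x_0\in\partial S$, assume $\nabla_\mu f(x_0)\le0$. Then $\nabla f(x_0)=0$ and $\nabla^2f(x_0)\le0$.*

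Indeed, at a boundary maximum $\nabla_\mu f\ge0$, so the gradient vanishes. The Hessian is then nonpositive on a half-space of directions, hence on all directions.

### The constraint

Let $\sigma_k$ be the $k$-th elementary symmetric function, normalized by $\sigma_k(1,\dots,1)=1$. Define

$$
V_m(v)=\int_Sv\,\sigma_{m-1}(R[v])\,d\mathfrak m,\qquad 1\le m\le n+1. \tag{2.4}
$$

By the symmetry of capillary mixed volumes [MWWX, Proposition 2.9], $V_m(v+\xi_p)=V_m(v)$. The same symmetry shows that the first variation of $V_m$ in a direction $w$ with $\nabla_\mu w=0$ is $m\int w\,\sigma_{m-1}(r)\,d\mathfrak m$. Integrating along a segment, we see that $V_m$ and $\mathcal G$ are monotone in $v$ on the convex set $\{\nabla_\mu v=0,\ R[v]>0\}$.

If $p$ lies in the relative interior of $\Omega\cap\Pi$, then $v-\xi_p>0$. Comparison with constants therefore gives a unique $R_*>0$ with $G(R_*,R_*^2,\dots,R_*^{n+1})=\mathcal G(v)$, and

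$$
\min_S(v-\xi_p)\le R_*\le\max_S(v-\xi_p)\qquad\text{for every }p\in\Pi. \tag{2.5}
$$

Up to reparametrization, the flow (1.1) is

$$
\partial_tv=\phi-\Psi(R[v]),\qquad \nabla_\mu v=0,\qquad
\phi=\frac{\sum_m m\,\partial_mG\int\Psi\,\sigma_{m-1}(r)\,d\mathfrak m}{\sum_m m\,\partial_mG\int\sigma_{m-1}(r)\,d\mathfrak m}>0. \tag{2.6}
$$

It preserves $\mathcal G$, and hence $R_*$. For $\mathcal G=V_{n+1}$ and $\mathcal G=V_n$ we recover the two choices of $\phi$ in [SW].

Short-time existence and uniqueness for (2.6) are standard for every $\theta$. To reduce to the local theory, write $v=\tilde v+\Lambda(t)$. Let $\Lambda$ lie in the unit ball of $C^{1/2}[0,T]$, with $\Lambda(0)=0$. For small $T$, the problem

$$
\partial_t\tilde v=-\Psi(R[\tilde v]+\Lambda g),\qquad \nabla_\mu\tilde v=0, \tag{2.7}
$$

with the given initial value has a unique solution in $C^{2+\gamma,1+\gamma/2}$, $0<\gamma<1$, depending Lipschitz continuously on $\Lambda$ (see [Lu, §8.5]). The map $\Lambda\mapsto\int_0^t\phi[\tilde v+\Lambda]$ is a contraction for small $T$, because integration gains a factor $T^{1/2}$. The solution is smooth for $t>0$.

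### Evolution equations

Set
$$
a^{ij}=-\frac{\partial\Psi}{\partial r_{ij}}>0,\qquad \mathcal T=a^{ij}g_{ij},\qquad N=\Psi+a^{ij}r_{ij},
$$
$$
\mathcal P=\partial_t-\ell a^{ij}\nabla_{ij},\qquad \mathcal L=\mathcal P-2a^{ij}\ell_i\nabla_j .
$$
From (2.1) and (2.6), for $t>0$,

$$
\mathcal Lv=\phi-N+v\mathcal T,\qquad \mathcal L\Psi=(\Psi-\phi)\mathcal T,\qquad \nabla_\mu\Psi=0\ \text{ on }\partial S. \tag{2.8}
$$

A convex symmetric function of the eigenvalues is a convex function of the matrix. So $\log\Psi$ and $\Psi$ are convex in $r$. The tangent plane inequality for $\Psi$ at $r$, evaluated at $\rho g$, reads

$$
N\le\rho\,\mathcal T+\psi(\rho)\qquad\text{for every }\rho>0. \tag{2.9}
$$

### Passing to a hemisphere

Write $x=(x',x_{n+1})$ and consider the classical Möbius map
$$
y(x)=\frac{(sx',\,x_{n+1}-c)}{\ell(x)}.
$$
Expanding gives $1-\langle y(x),y(\tilde x)\rangle=s^2(1-\langle x,\tilde x\rangle)/(\ell(x)\ell(\tilde x))$. Thus $y$ maps $S$ conformally onto the upper hemisphere, and pulls the round metric back to $\bar g=(s/\ell)^2g$. Also $\xi_p=\langle p,y\rangle/s$ for $p\in\Pi$.

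The formula for the Hessian under a conformal change turns (2.1) into $R[v]=\ell\bar\nabla^2v+(v+\langle\nabla\ell,\nabla v\rangle_g)\,g$. Therefore, as endomorphisms,

$$
g^{-1}R[v]=\lambda\,\bar g^{-1}\bar\nabla^2v+\big(v-\langle\bar\nabla\lambda,\bar\nabla v\rangle_{\bar g}\big)I,\qquad \lambda=\frac{s^2}{\ell}=1+cy_{n+1}. \tag{2.10}
$$

A $C^2$ function on the hemisphere with zero normal derivative extends evenly to a $C^2$ function on $\mathbb S^n$. We call this *doubling*. In the closed case $y=x$ and no doubling is needed.

In Sections 3–5 we assume $c\ge0$, so that $1-c\le\ell\le1$ on $S$. We let $v$ solve (2.6) on its maximal interval $[0,T^*)$.

## 3. Reflection

For a unit vector $e\in\Pi$, put $x^e=x-2\langle x,e\rangle e$ and $v^e(x)=v(x^e)$. Define
$$
m_e(v)=\sup_{x\in S,\ \langle x,e\rangle>0}\frac{v-v^e}{2\xi_e}
=\sup_{x\in S,\ \langle x,e\rangle>0}\frac{u(x)-u(x^e)}{2\langle x,e\rangle}.
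$$
This functional is continuous on $C^1(S)$.

**Lemma 3.1.** *Along any solution of (2.6), $m_e(v(t))$ is nonincreasing. If it takes the same value $m$ at times $t_1<t_2$, then $v-v^e=2m\xi_e$ at time $t_1$.*

*Proof.* Let $m=m_e(v(t_1))$. The function $v^e+2m\xi_e$ solves the same equation as $v$, with the same $\phi$. So $w=v^e+2m\xi_e-v$ satisfies
$$
\partial_tw=b^{ij}R_{ij}[w],\qquad \nabla_\mu w=0,\qquad b^{ij}=\int_0^1a^{ij}(R[v+\tau w])\,d\tau>0 .
$$
After doubling, $w$ is a classical solution of a linear uniformly parabolic equation with bounded coefficients on $\{y\in\mathbb S^n:\langle y,e\rangle>0\}\times[t_1,t_2]$. It vanishes on the lateral boundary and is nonnegative at $t_1$. Hence $w\ge0$, which proves monotonicity.

If $w(\cdot,t_1)\not\equiv0$, the strong maximum principle and Hopf's lemma give $w(\cdot,t_2)\ge\epsilon\,\xi_e$ on this half-sphere for some $\epsilon>0$. Then $m_e(v(t_2))<m$. ∎

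Since $\langle X(x^e),x-x^e\rangle\le u(x)-u(x^e)\le\langle X(x),x-x^e\rangle$, we have
$$
\min_\Omega\langle\cdot,e\rangle\le m_e(v)\le\max_\Omega\langle\cdot,e\rangle .
$$
Let $M_0=\max_{\Sigma_0}|X|$ and $D(t)=\operatorname{diam}\Omega_t$. By the lemma, $\min_{\Omega_t}\langle\cdot,e\rangle\le M_0$ for every unit $e\in\Pi$. Because $\Omega_t$ meets $\Pi$, it follows that

$$
\max_{\Sigma_t}|X|\le M_0+2D(t). \tag{3.1}
$$

## 4. A priori estimates

### Upper bound for the radii

Let $L_0$ be the largest principal radius of $\Sigma_0$.

**Proposition 4.1.** *Let $T<T^*$, and suppose $|X|\le M$ on $S\times[0,T]$ with $M\ge1$. Then $r\le(L_0+C_1M)g$ on $S\times[0,T]$, where $C_1$ depends only on $\theta$ and $\beta$.*

*Proof.* We first estimate $V_1=\int v\,d\mathfrak m$. By (2.1),

$$
\sigma_1(R[v])=v+\frac1{n\ell}\operatorname{div}(\ell^2\nabla v), \tag{4.1}
$$

so $\int\sigma_1(r)\,d\mathfrak m=V_1$. Symmetry and convexity give $\Psi(r)\ge\psi(\sigma_1(r))$. By Jensen's inequality,

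$$
V_1'=\phi-\int\Psi\,d\mathfrak m\le\phi-\psi(V_1). \tag{4.2}
$$

Now consider, for unit tangent vectors $e$,
$$
Z(x,t,e)=r(e,e)-2v+V_1(t).
$$
The coefficients are chosen so that $\phi$ cancels in the evolution of $Z$.

Suppose that $Z$ attains its maximum over $[0,T]$ at $(x_0,t_0,e_1)$ with $t_0>0$. Complete $e_1$ to an orthonormal eigenbasis of $r$. Then $r_{11}$ is the largest eigenvalue and $a^{ij}$ is diagonal. If $x_0\in\partial S$, then by (2.3) we may choose $e_1$ and the basis so that $\mu$ is one of the basis vectors.

In the boundary case we claim that $\nabla_\mu r_{11}\le0$. If $e_1\perp\mu$, this is immediate from (2.3). If $e_1=\mu$, then $\nabla_\mu\Psi=0$ and (2.3) give
$$
a^{11}\nabla_\mu r_{11}=-\cot\theta\sum_{i>1}a^{ii}(r_{11}-r_{ii})\le0 .
$$
Extend $e_1$ by parallel transport along the geodesics of $\mathbb S^n$ from $x_0$. By (MP), $\mathcal PZ\ge0$ at $(x_0,t_0)$ in all cases.

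At this point,
$$
\partial_tr_{11}=R_{11}[\phi-\Psi]=\phi-\Psi-\ell\Psi_{11}-2\ell_1\Psi_1 .
$$
By (S2) and (2.2),
$$
\Psi_{11}\ge-a^{ii}\nabla_{11}r_{ii}+\frac{\Psi_1^2}{\Psi}
=-a^{ii}\nabla_{ii}r_{11}-a^{ii}r_{ii}+r_{11}\mathcal T+\frac{\Psi_1^2}{\Psi}.
$$
Moreover $-2\ell_1\Psi_1-\ell\Psi_1^2/\Psi\le\ell_1^2\Psi/\ell\le2\Psi$, because $|\nabla\ell|^2\le1-c^2x_{n+1}^2\le2\ell$. Using $\ell\le1$, we obtain

$$
\mathcal Pr_{11}\le\phi+N-\ell r_{11}\mathcal T. \tag{4.3}
$$

Since $u^2+|\nabla u|^2=|X|^2$, there is $C=C(\theta)\ge1$ with $|v|+2|\nabla\ell||\nabla v|\le CM$. Hence $V_1\le CM$, and (2.8) gives $\mathcal Pv\ge\phi-N-CM\mathcal T$. Combining this with (4.2) and (4.3),
$$
0\le\mathcal PZ\le3N-(\ell r_{11}-2CM)\mathcal T-\psi(CM).
$$
Apply (2.9) with $\rho=4^{1/\beta}CM$. By (S4), $3\psi(\rho)<\psi(CM)$. It follows that $\ell r_{11}\le3\rho+2CM$ at the maximum point.

If instead the maximum occurs at $t=0$, then $r_{11}\le L_0$ there. Since $|2v-V_1|\le3CM$ everywhere, the proposition follows in both cases. ∎

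### Noncollapsing

**Lemma 4.2.** *Let $\Sigma$ be strictly convex, with $r<Lg$ and $D=\operatorname{diam}\Omega\le2L$. Then there is $p\in\Pi$ with $|p|\le\max|X|$ and*
$$
v-\xi_p\ge\frac{D^2}{8L}\quad\text{on }S.
$$

*Proof.* For $q\in\Omega$, put $u_q=u-\langle q,x\rangle\in[0,D]$, so that $X-q=\nabla u_q+u_qx$. The function $f=|X-q|^2-2Lu_q$ has gradient $2(r-Lg)\nabla u_q$. On $\partial S$,
$$
\nabla_\mu u_q=\langle X-q,\mu\rangle=\frac{cu_q+q_{n+1}}{s}\ge0,
$$
so $\nabla_\mu f\le0$ by (2.3). At a maximum of $f$, (MP) gives $\nabla u_q=0$, and hence $f=u_q(u_q-2L)\le0$. Thus $u_q\ge|X-q|^2/(2L)$ on $S$.

Take $q_1,q_2\in\Omega$ at distance $D$, and let $q$ be their midpoint. Then
$$
u_q=\tfrac12(u_{q_1}+u_{q_2})\ge\frac{|X-q_1|^2+|X-q_2|^2}{4L}\ge\frac{D^2}{8L}.
$$
Let $p$ be the orthogonal projection of $q$ to $\Pi$. In the capillary case $u_p=u_q+q_{n+1}x_{n+1}\ge u_q$, and in the closed case $p=q$. Finally $v-\xi_p=u_p/\ell\ge u_p$. ∎

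**Proposition 4.3.** *There is $C$ such that $|X|\le C$ and $C^{-1}g\le r\le Cg$ on $S\times[0,T^*)$.*

*Proof.* **Position and upper bound for $r$.** Fix $T<T^*$ and let $M=\max_{S\times[0,T]}|X|$. Suppose $M>\max\{1,2M_0,L_0\}$. At a time when $M$ is attained, (3.1) gives $M/4\le D\le2M$. Proposition 4.1 gives $r<Lg$ with $L=(C_1+2)M$. By Lemma 4.2 and (2.5),
$$
R_*\ge\frac{D^2}{8L}\ge\frac{M}{128(C_1+2)} .
$$
So $M$ is bounded independently of $T$. By Proposition 4.1, so is $r$.

**Inner caps.** Taking $p\in\Omega_t\cap\Pi$ in (2.5) gives $D(t)\ge(1-c)R_*$. By Lemma 4.2, there is $\rho_0>0$ with the following property. For each $t_0<T^*$ there is $p\in\Pi$, with $|p|\le C$, such that $\hat v=v-\xi_p\ge4\rho_0$ at time $t_0$.

The function $\hat v$ also solves (2.6). At a positive spatial minimum of $\hat v$, (MP) and (2.1) give $r\ge\hat vg$, so $\partial_t\hat v\ge-\psi(\hat v)$. Hence $\hat v\ge3\rho_0$ on $[t_0,t_0+\tau_0]\cap[0,T^*)$, where $\tau_0=\rho_0/\psi(3\rho_0)$.

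**Speed bound.** On this interval we use Tso's function [T] in the capillary form of [SW],
$$
Y=\frac{\Psi}{\hat v-2\rho_0},\qquad \nabla_\mu Y=0 .
$$
At a spatial maximum of $Y$, (MP), (2.8) and $\phi>0$ give
$$
\partial_tY\le\frac{\mathcal L\Psi-Y\mathcal L\hat v}{\hat v-2\rho_0}\le\frac{Y}{\hat v-2\rho_0}\,(N-2\rho_0\mathcal T).
$$
By (2.9), $N-2\rho_0\mathcal T\le2\psi(\rho_0)-N\le2\psi(\rho_0)-\Psi$. Therefore $\partial_tY\le kY-Y^2$ at spatial maxima, with $k=2\psi(\rho_0)/\rho_0$. It follows that
$$
Y\le k+\frac1{t-t_0}\qquad\text{and}\qquad Y\le\max\{k,\max Y(\cdot,t_0)\}.
$$
For $t\le\tau_0$, use the second bound with $t_0=0$. For $t>\tau_0$, use the first with $t_0=t-\tau_0$. This gives $\Psi\le C$. Since $r\le Cg$, condition (S3) gives the lower bound for $r$. ∎

## 5. Proof of Theorem A

### Step 1. Regularity and long-time existence

We use the interior Evans–Krylov estimate in the following form [W]. Let $\mathcal F(A,y,t)$ be concave and uniformly elliptic in $A$, and suppose
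$$
|\mathcal F(A,y,t)-\mathcal F(A,y',t')|\le C(1+|A|)\big(|y-y'|+|t-t'|^{1/2}\big).
$$
Then bounded solutions of $w_t=\mathcal F(D^2w,y,t)$ satisfy interior $C^{2+\gamma,1+\gamma/2}$ estimates for some $\gamma>0$.

By Proposition 4.3, the quantities $\|v\|_{C^2}$, $|\partial_tv|$ and $\phi$ are uniformly bounded. By interpolation, $v$ and $\nabla v$ are uniformly Lipschitz in the parabolic distance.

On a time interval of length at most one starting at $t_0$, put $\Lambda=\int_{t_0}^t\phi$ and $\tilde v=v-\Lambda$. By (2.10), the double of $\tilde v$ solves
$$
\partial_t\tilde v=-\Psi\big((1+c|y_{n+1}|)\,\bar g^{-1}\bar\nabla^2\tilde v+q(y,t)I\big)\quad\text{on }\mathbb S^n .
$$
Here $q$ is the even extension of $v-\langle\bar\nabla\lambda,\bar\nabla v\rangle$, so it is Lipschitz in the parabolic distance.

Replace $-\Psi$ by the infimum of its tangent affine functions at the points of $\{C^{-1}I\le r\le CI\}$. This leaves the equation unchanged and makes the operator globally concave and uniformly elliptic. In local coordinates, we treat the first-order part of $\bar\nabla^2\tilde v$ as a given coefficient. The quoted estimate then gives a $C^{2+\gamma,1+\gamma/2}$ bound, valid up to $\partial S$.

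We now apply the Schauder estimates for the Neumann problem [Li, Ch. IV] to (2.7) repeatedly. At each stage $\Lambda$ has one more time derivative than $R[v]$, so the nonlocal term does not obstruct the iteration. All derivatives of $v$ are therefore uniformly bounded away from $t=0$. In particular $T^*=\infty$.

### Step 2. Limit flows are axially symmetric

By Lemma 3.1, $m_e(v(t))$ has a limit $m_e^\infty$ for each $e$. Let $t_j\to\infty$. A subsequence of $v(\cdot,t_j+t)$ converges smoothly on compact sets to a solution $v_\infty$ on $S\times\mathbb R$ with the same uniform bounds.

For all $t$ we have $m_e(v_\infty(t))=m_e^\infty$. Lemma 3.1 therefore gives

$$
v_\infty-v_\infty^e=2m_e^\infty\xi_e\qquad\text{for all $t$ and all unit }e\in\Pi. \tag{5.1}
$$

Let $\xi_p$ be the $L^2(\mathfrak m)$-projection of $v_\infty(t)$ onto $\{\xi_q:q\in\Pi\}$. This projection commutes with the reflections, so (5.1) gives $\langle p,e\rangle=m_e^\infty$. Thus $p=p_\infty$ depends neither on $t$ nor on the sequence, and $v_\infty-\xi_{p_\infty}$ is invariant under all the reflections.

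In the closed case, this means that $v_\infty-\xi_{p_\infty}$ is constant in space. In the capillary case,
$$
v_\infty-\xi_{p_\infty}=f(z,t),\qquad z=y_{n+1}\in[0,1].
$$
The function $f$ is smooth up to $z=1$, because it is a smooth even function of the polar angle. Its derivative $f_z$ is uniformly bounded by the $C^2$ estimate, and $f_z(0,t)=0$.

### Step 3. Axially symmetric limit flows are caps

We have $\bar\nabla^2f=f_{zz}\,dz\otimes dz-zf_z\,\bar g$ and $|\bar\nabla z|^2=1-z^2$. By (2.10), the principal radii are
$$
r_1=f-(z+c)f_z+\lambda(1-z^2)f_{zz},\qquad r_2=\dots=r_n=f-(z+c)f_z .
$$
Differentiate $f_t=\phi-\Psi$ with respect to $z$. The function $b=f_z$ satisfies an equation with no zeroth-order term:
$$
b_t=Ab_{zz}+Bb_z,\qquad b(0,t)=0,
$$
where
$$
A=a^{11}\lambda(1-z^2),\qquad B=a^{11}\big(\lambda(1-z^2)\big)_z-(z+c)\mathcal T .
$$

The coefficients are bounded. Near $z=1$ we have $B\le-c_0<0$ uniformly in $t$. Away from $z=1$, the coefficient $A$ is uniformly positive. So $B-kA\le-c_0$ everywhere if $k$ is large.

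Put $\omega=2-e^{-kz}\in[1,2]$. Then, for some $\eta>0$,
$$
A\omega''+B\omega'=ke^{-kz}(B-kA)\le-2\eta\,\omega .
$$
Fix $C>\sup|b|$ and $t_0\in\mathbb R$. The function $\bar b=Ce^{-\eta(t-t_0)}\omega$ is a strict supersolution, and $\bar b>|b|$ at time $t_0$.

Suppose that $d=\pm b-\bar b$ reaches zero for a first time. This cannot happen at $z=0$. At an interior point we would have $Ad_{zz}+Bd_z\le0$. The same inequality holds at $z=1$, where $A=0$, $B<0$ and $d_z\ge0$. Since $d_t\ge0$ at a first zero, this contradicts $d_t<Ad_{zz}+Bd_z$.

Hence $|b|\le2Ce^{-\eta(t-t_0)}$. Letting $t_0\to-\infty$ gives $b\equiv0$.

In both cases, then, $v_\infty-\xi_{p_\infty}$ is constant in space. By (2.5) it equals $R_*$. The limit does not depend on the sequence, so
$$
v(\cdot,t)\to R_*+\xi_{p_\infty}\quad\text{in }C^\infty(S).
$$

### Step 4. The exponential rate

Let $\mathcal Aw=\sigma_1(R[w])$, with Neumann boundary condition. By (4.1), $\mathcal A$ is self-adjoint in $L^2(\mathfrak m)$. Its largest eigenvalue is $1$, and the corresponding eigenfunctions are the constants. We claim that all other eigenvalues are nonpositive and that $\ker\mathcal A=\{\xi_p:p\in\Pi\}$.

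For $n\ge2$ we use the Bochner argument of [SvH, MWWX]. By [MWWX, Corollary 2.10] and the inequality $\sigma_2\le\sigma_1^2$, every $w$ with $\nabla_\mu w=0$ satisfies
$$
\int w\,\mathcal Aw\,d\mathfrak m=\int\sigma_2(R[w])\,d\mathfrak m\le\int(\mathcal Aw)^2\,d\mathfrak m .
$$
So no eigenvalue lies in $(0,1)$. If $\mathcal Aw=0$, the same identity forces $R[w]=0$. Then $\ell w$ is linear, and the boundary condition gives $w=\xi_p$ with $p\in\Pi$.

For $n=1$, the eigenfunction $x_1/\ell$ has eigenvalue $0$ and exactly one zero on the arc $S$. The claim then follows from Sturm–Liouville theory. For closed curves it follows from Fourier series.

Now write $v=\rho(t)+\xi_{p(t)}+w$, with $w$ orthogonal to the constants and to all $\xi_q$. By Step 3, $\rho\to R_*$ and $w\to0$ smoothly. Since $R[v]=\rho g+R[w]$,

$$
\partial_tv=\phi-\psi(\rho)+|\psi'(\rho)|\,\mathcal Aw+O(\|w\|_{C^2}^2). \tag{5.2}
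$$

Interpolation with the bounds of Step 1 gives $\|w\|_{C^k}\le C_k\|w\|_{L^2}^{3/4}$ for every $k$. Pairing (5.2) with $w$, we find $\eta_1>0$ such that for large $t$
$$
\frac d{dt}\|w\|_{L^2}^2\le-\eta_1\|w\|_{L^2}^2+C\|w\|_{L^2}^{5/2}.
$$
So $w$ decays exponentially in $L^2$, and hence in every $C^k$. Projecting (5.2) onto the functions $\xi_q$ gives $|p'|\le C\|w\|_{C^2}$. Finally, (2.5) gives $|\rho-R_*|\le\|w\|_{C^0}$. This proves Theorem A. ∎

## 6. Obtuse angles: proof of Theorem B

Now $c<0$. The initial body will be a drop standing on a sharp tip. We show that the tip retreats faster than the nonlocal term can compensate.

### The initial data

Let $h=2/|c|>2$, and let $B$ be the closed unit ball centred at $hE$. Put
$$
K=\operatorname{conv}(\{0\}\cup B)=\bigcup_{0\le d\le1}dB .
$$
The support function of $K$ is $u_K=k(x_{n+1})$, where $k(z)=\max\{0,1+hz\}$. It vanishes for $x_{n+1}\le c/2$.

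For small $\varepsilon>0$, let $k_\varepsilon\ge k$ be the mollification of $k$ by a nonnegative even kernel supported in $[-\varepsilon,\varepsilon]$. Then $k_\varepsilon''\ge0$, and $k_\varepsilon''$ is supported in $\{z<0\}$. Hence $(k_\varepsilon-zk_\varepsilon')'=-zk_\varepsilon''\ge0$, and so $k_\varepsilon-zk_\varepsilon'\ge0$. With $z=x_{n+1}$, the function $u_\varepsilon=k_\varepsilon(z)+\varepsilon\ell$ satisfies
$$
\nabla^2u_\varepsilon+u_\varepsilon g=k_\varepsilon''\,dz\otimes dz+(k_\varepsilon-zk_\varepsilon'+\varepsilon)g>0\quad\text{on }\mathbb S^n .
$$
So $u_\varepsilon$ is the support function of a smooth strictly convex body that contains $K$ in its interior.

For $x_{n+1}\le c/2-\varepsilon$, the boundary point of this body with normal $x$ is $\varepsilon(x-cE)$. The part $\Sigma^\varepsilon$ of its boundary in the closed upper half-space is therefore a strictly convex capillary hypersurface with angle $\theta$. Near $\partial\Sigma^\varepsilon$ it coincides with a spherical cap. The enclosed bodies $\Omega^\varepsilon$ converge to $K$.

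Suppose that a solution $\Sigma_t$ as in (a) or (b) exists on $[0,T]$. Its normal velocity is $\ell(\nu)(\phi-\Psi)$, with $\phi$ continuous. Put $\Lambda(t)=\int_0^t\phi$. In both cases, for every $\rho>0$,

$$
\min_i\kappa_i\ge1/\rho\ \Rightarrow\ \Psi\ge\psi(\rho),\qquad
\max_i\kappa_i\le1/\rho\ \Rightarrow\ \Psi\le\psi(\rho). \tag{6.1}
$$

Steps 1 and 2 below do not use convexity of $\Sigma_t$.

### Step 1. The nonlocal term must be large

Fix an open interval $J$ with $\bar J\subset(c,c/2)$, and a point $z_0\in J$. Let $S_J=\{x\in\mathbb S^n:x_{n+1}\in J\}$. Choose smooth functions $\chi,\zeta$ of $x_{n+1}\in J$ such that:

- $0\le\chi\le1$, $\chi$ has compact support, and $\chi(z_0)=1$;
- $\zeta\ge2$, $\zeta=2$ near $\operatorname{supp}\chi$, and $\zeta\to\infty$ at both ends of $J$.

Fix $C_2\ge1$ with $R[-\chi]\le(C_2-1)g$. For $\delta>0$ put
$$
\tau=\frac{2\delta}{\psi(C_2\delta)} .
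$$
We first choose $\delta$ small, in particular so that $\tau\le T$. We then choose $\varepsilon\le\delta/8$ small depending on $\delta$, with $u_\varepsilon=\varepsilon\ell$ on $S_J$.

Let $t_1\le\tau$ be maximal such that $\Lambda\le\delta/2$ on $[0,t_1]$. Define
$$
U(x,t)=\ell(x)\Big(\Lambda(t)+\varepsilon\zeta-\frac{\delta t}{\tau}\chi\Big).
$$
We claim that

$$
\langle X,x\rangle<U(x,t)\qquad\text{for all }X\in\Sigma_t,\ x\in S_J,\ t\le t_1. \tag{6.2}
$$

This holds at $t=0$. If it fails later, then, since $\zeta$ blows up at the ends of $J$, equality holds for a first time $t_0>0$ at some pair $(X_0,x_0)$. The point $X_0$ maximizes $\langle\cdot,x_0\rangle$ on $\Sigma_{t_0}$, and hence on $\Omega_{t_0}\subset\operatorname{conv}\Sigma_{t_0}$.

*The point $X_0$ is not on the boundary.* Otherwise it maximizes $\langle\cdot,\omega\rangle$ on $\Omega_{t_0}\cap\Pi$, where $\omega=x_0'/|x_0'|$. Then $\nu(X_0)=s\omega+cE$, and the inner conormal of $\Sigma_{t_0}$ at $X_0$ is $sE-c\omega$. Write $x_0=\sin\vartheta\,\omega+\cos\vartheta\,E$ with $0<\vartheta<\theta$. We get $\langle x_0,sE-c\omega\rangle=\sin(\theta-\vartheta)>0$, which contradicts maximality.

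So $X_0$ is an interior point, and $\nu(X_0)=x_0$. Comparing time derivatives in (6.2) gives

$$
\Psi(X_0)\le\frac\delta\tau\,\chi(x_0). \tag{6.3}
$$

Let $\rho>0$ be any number with $\nabla^2U+Ug\le\rho g$ at $(x_0,t_0)$. Let $e_i$ be a principal direction at $X_0$. Move $x$ and $X$ along geodesics with initial velocities $e_i$ and $\rho e_i$. The second derivative of $U(x)-\langle X,x\rangle$ is nonnegative, which means
$$
0\le U_{ii}+U-2\rho+\rho^2\kappa_i\le\rho^2\kappa_i-\rho .
$$
By (6.1), $\Psi(X_0)\ge\psi(\rho)>0$.

It follows from (6.3) that $x_0\in\operatorname{supp}\chi$. There we may take $\rho=C_2\delta$, since $\Lambda+2\varepsilon\le\delta$. Then $\Psi(X_0)\ge2\delta/\tau$, contradicting (6.3). This proves (6.2).

Apply (6.2) to $X\in\partial\Sigma_t$, with $x_{n+1}=z_0$ and $x'$ pointing along $X$:

$$
0\le\sqrt{1-z_0^2}\,|X|<(1-cz_0)\Big(\Lambda(t)+\frac\delta4-\frac{\delta t}\tau\Big). \tag{6.4}
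$$

Since $\Lambda\le\delta/2$, this is impossible at $t=\tau$. So $t_1<\tau$, and we conclude that

$$
\Lambda(t_1)=\frac\delta2,\qquad \Lambda(t)>\frac{\delta t}\tau-\frac\delta4\ \text{ on }[0,t_1],\qquad |\Omega_{t_1}\cap\Pi|\le C\delta^n, \tag{6.5}
$$

with $C$ independent of $\delta$ and $\varepsilon$.

### Step 2. The rest of the body expands

Put $\eta(t)=\Lambda(t)-\delta t/(4\tau)$. By (6.5), $|\eta|\le\delta/2$ on $[0,t_1]$ and $\eta(t_1)\ge\delta/4$. Suppose that $d$ satisfies

$$
\delta\le d\le1,\qquad \psi(d/2)<\tfrac18\psi(C_2\delta). \tag{6.6}
$$

Let $B_d(t)$ be the closed ball with centre $(dh-c\eta)E$ and radius $d+\eta\ge d/2$. It lies in the open upper half-space, because $h>2$. Its normal velocity is $\ell(\nu)\eta'$. At $t=0$ it equals $dB\subset\operatorname{int}\Omega_0$.

If $B_d(t)$ touched $\Sigma_t$ for a first time, then at the contact point we would have $\kappa_i\le2/d$ and $\phi-\Psi\le\eta'$. By (6.1), this gives
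$$
\psi(d/2)\ge\Psi\ge\frac{\delta}{4\tau}=\tfrac18\psi(C_2\delta),
$$
contradicting (6.6). Hence $B_d(t_1)\subset\operatorname{int}\Omega_{t_1}$.

The ball $B_d(t_1)$ contains the closed $(1+c)\delta/4$-neighbourhood of $dB$. Since $|X|\le1+h$ on $dB$, we obtain

$$
(1+\gamma)\,dB\subset\operatorname{int}\Omega_{t_1},\qquad \gamma:=\frac{(1+c)\,\delta}{4(1+h)} . \tag{6.7}
$$

### Step 3. The constraint is violated

*Proof of (a).* By (S3), condition (6.6) holds for $d=1$ when $\delta$ is small. By uniqueness, the convex body $\Omega_{t_1}$ is $O(n)$-invariant. So the origin lies in the relative interior of its base, and its support function $u_1$ is positive on $S$. Together with (6.7), this gives $u_1>(1+\gamma)u_K$ on $S$. Therefore $u_1\ge(1+\gamma)u_{\varepsilon'}$ on $S$ for all sufficiently small $\varepsilon'$.

Let $V_m^*=\limsup_{\varepsilon'\to0}V_m(\Sigma^{\varepsilon'})$. This is finite by monotonicity of $V_m$. It is positive by (2.4), because $u_{\varepsilon'}>0$ on $S$, while $u_{\varepsilon'}\ge1$ and $r\ge g$ on $\{x_{n+1}\ge0\}$. Monotonicity and homogeneity give
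$$
V_m(\Sigma_{t_1})\ge(1+\gamma)V_m^*>V_m(\Sigma^\varepsilon)\qquad\text{for all }m,
$$
provided $\varepsilon$ was chosen small enough. Thus $\mathcal G(\Sigma_{t_1})>\mathcal G(\Sigma^\varepsilon)$, a contradiction.

*Proof of (b).* Here $\psi(\rho)=(n/\rho)^\alpha$. So (6.6) holds for all $d\in[d_0,1]$, where $d_0=3\cdot8^{1/\alpha}C_2\delta$. The set $K'=\bigcup_{d_0\le d\le1}dB$ is convex, and $K=K'\cup d_0K$. Hence
$$
|K'|\ge(1-d_0^{n+1})|K|,\qquad |\partial K'|\ge(1-d_0^n)|\partial K| .
$$
By (6.7), $(1+\gamma)K'\subset\Omega_{t_1}$. The nearest-point projection onto $(1+\gamma)K'$ is 1-Lipschitz and maps $\partial\Omega_{t_1}$ onto the boundary of that set. Using (6.5) and $c<0$, we get
$$
|\Omega_{t_1}|\ge(1+\gamma)(1-d_0^{n+1})|K|,\qquad
W(\Sigma_{t_1})\ge|\Sigma_{t_1}|\ge(1+\gamma)(1-d_0^n)|\partial K|-C\delta^n .
$$

Both $\gamma$ and $d_0$ are fixed multiples of $\delta$, and $n\ge2$. So for small $\delta$ the right-hand sides exceed $(1+\gamma/2)|K|$ and $(1+\gamma/2)|\partial K|$, respectively.

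On the other hand, as $\varepsilon\to0$ we have $|\Omega^\varepsilon|\to|K|$ and $W(\Sigma^\varepsilon)\le|\partial\Omega^\varepsilon|\to|\partial K|$. For small $\varepsilon$, both the volume and the capillary area have therefore strictly increased. This contradicts either constraint, and Theorem B is proved. ∎

**Remark.** If $\phi\equiv0$, inequality (6.4) alone shows that no solution exists up to time $\tau$. For the capillary Gauss curvature flow with $\theta<\pi/2$, [MWW, Theorem 1.1] shows that the solution stays smooth and strictly convex until the enclosed volume vanishes, which takes a time proportional to the initial volume. Since $|\Omega^\varepsilon|\to|K|>0$, that statement also fails for every $\theta>\pi/2$.
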